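\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\esse}{\mathbb{S}}
\newcommand{\ci}{\mathbb{C}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ra}{\rightarrow}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}

\begin{document}

\title{\textbf{Complete stable hypersurfaces and entire graphs with vanishing $r$-mean curvature in Euclidean space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
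Let $f:M^m\ra\erre^{m+1}$ be a complete hypersurface with zero $(m-1)$-mean curvature and nowhere vanishing Gauss--Kronecker curvature. Alencar, do Carmo and Elbert conjectured that, as for minimal surfaces of $\erre^3$, $f$ cannot be stable. We disprove the conjecture in every dimension $m\ge4$. Our examples have injective Gauss map, with image of arbitrarily small volume in an open hemisphere, and can be chosen to be either proper immersions or graphs. For $m\ge6$ we obtain entire graphs, so that the analogue of Bernstein's theorem fails as well. On the other hand, no such entire graph has all principal curvatures but one of the same sign.
\end{abstract}

\section{Introduction}

Throughout the paper, $f:M^m\ra\erre^{m+1}$ is a connected, oriented, non compact hypersurface with Gauss map $\nu$, shape operator $A=-\di\nu$ and principal curvatures $k_1,\ldots,k_m$. We write $S_j$ for the $j$-th elementary symmetric function of the $k_i$, and $H_j=\binom mj^{-1}S_j$ for the $j$-mean curvature. Hypersurfaces with $H_{j+1}\equiv0$ are the critical points of $\int_MS_j$ under compactly supported variations. When the equation $H_{j+1}=0$ is elliptic along $M$, $S_j$ never vanishes, and $f$ is called \emph{stable} if the second variation of $\int_M|S_j|$ is positive on each non-zero, compactly supported normal field.

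We shall mainly deal with the conditions
\begin{equation}\label{equa}
H_{m-1}\equiv0,\qquad H_m\neq0\ \text{ at every point of }M,
\end{equation}
which say that the principal radii $1/k_i$ are finite and add up to zero. Under \eqref{equa} the equation is always elliptic. The number $\iota\in\{1,\ldots,m-1\}$ of negative principal curvatures is constant on $M$, and will be called the \emph{type} of $f$. Reversing the orientation changes $\iota$ into $m-\iota$.

For $m=2$, \eqref{equa} describes minimal surfaces without flat points, and by \cite{docpeng,fishschoen,pogorelov} none of them is both complete and stable. This led H. Alencar, M. do Carmo and M.F. Elbert to the following generalization of Bernstein's theorem, see \cite[p.~215]{ade} and \cite{docelbert}.

\begin{conjecture*}
No complete, stable hypersurface of $\erre^{m+1}$ satisfies \eqref{equa}.
\end{conjecture*}

The conjecture was proved in \cite{docelbert} for proper immersions of finite total curvature. When $m=3$, so that $M$ is scalar flat, it is known under various combinations of growth and curvature conditions \cite{asz,silvaneto,acs}. In a similar spirit, D. Impera, L. Mari and M. Rigoli \cite{imr} use conditions on the integrals of $H_1$ and $H_j$ over geodesic spheres to obtain instability when $H_{j+1}$ is constant, and draw consequences for the Gauss map and the tangent envelope. Our main result shows that completeness alone does not force instability.

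\begin{theorem}\label{main}
Let $m\ge4$, $2\le\iota\le m-2$ and $\varepsilon>0$. Then, there exists a complete, stable, real analytic hypersurface $f:M\ra\erre^{m+1}$ of type $\iota$, diffeomorphic to $\erre^m$ and satisfying \eqref{equa}, such that
\begin{equation}\label{gauss}
\nu\ \text{is injective},\qquad \nu(M)\ \text{lies in an open hemisphere},\qquad \int_M|H_m|<\varepsilon.
\end{equation}
Moreover, $f$ can be chosen to have either one of the following properties:
\begin{itemize}
\item[(i)] $f$ embeds $M$ as a graph over $\disc\times\erre^{m-2}$, where $\disc\subset\erre^2$ is a disc;
\item[(ii)] $f$ is proper.
\end{itemize}
In particular, the conjecture is false for every $m\ge4$.
\end{theorem}

\begin{remark}
As we shall see, $S_{m-2}$ has the sign of $(-1)^{\iota+1}$. Hence, for $m\ge5$, the choice $\iota=3$ gives examples on which $H_{m-2}$ and the second variation of $\int_MS_{m-2}$ are both positive. For $m=4$ they are both negative.
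\end{remark}

\begin{remark}\label{remprod}
Taking products of $(j+2)$-dimensional examples with $\erre^{m-j-2}$ we obtain, for each $2\le j\le m-2$, complete, stable graphs in $\erre^{m+1}$ with $H_{j+1}\equiv0$ and $H_{j+2}\ne0$, along which the equation is elliptic.
\end{remark}

For $m=4$ the examples in $(i)$ are easy to describe: they are the graphs of the functions
$$
v(x,t)=\frac{\re\big[(1+|x|^2)G'(x)-2\bar x\,(G(x)+t)\big]}{1-|x|^2},\qquad (x,t)\in\disc\times\ci,
$$
where $G$ is a suitable holomorphic function on a small disc $\disc\subset\ci$. These graphs are not proper, and one could hope that the conjecture survives in the original setting of Bernstein, that of graphs over the whole $\erre^m$. This is not the case.

\begin{theorem}\label{main2}
Let $m\ge6$, $3\le\iota\le m-3$ and $\varepsilon>0$. Then, there exists a real analytic function $v:\erre^m\ra\erre$ whose graph is stable, has type $\iota$ and satisfies \eqref{equa} and \eqref{gauss}.
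\end{theorem}

Some restriction on the type is necessary, as the next complementary result shows.

\begin{theorem}\label{main3}
For $m\ge3$, no smooth entire graph in $\erre^{m+1}$ satisfying \eqref{equa} has type $1$ or $m-1$.
\end{theorem}

\begin{remark}
Type $1$ is the case in which $H_1,\ldots,H_{m-2}$ are all positive, and up to orientation it is the only one when $m=3$. For this type we do not settle the conjecture beyond entire graphs. We also leave open the existence of entire graphs of type $2$.
\end{remark}

The constructions start from the classical fact, underlying Christoffel's problem, that the sum of the principal radii depends linearly on the support function. We take support functions which are affine in $p$ of the variables. Their Hessian is non-degenerate as soon as a certain map $\Psi$ of the other variables is a local diffeomorphism, a device also used for the Jacobian conjecture \cite{meng}. In this way, both conditions in \eqref{equa} are met by choosing a harmonic local diffeomorphism $\Psi$ from a domain of $\esse^p$ to $\erre^p$, and one further function remains free. For $p=2$ we use this function to force completeness by complex approximation, in the tradition of L. Jorge and F. Xavier \cite{jorgexavier}. Entire graphs require $\Psi$ to be a diffeomorphism from a subset of a hemisphere onto $\erre^p$. For $p=2$ this is forbidden by a theorem of E. Heinz \cite{heinz}, but we show that it is possible for $p=3$. To do so we enlarge the image by repeated perturbations which are, to first order, orthogonal to the position vector, an idea borrowed from N. Nadirashvili \cite{nadirashvili}.

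\section{Preliminaries}

The Newton tensors are given by $P_0=I$, $P_j=S_jI-AP_{j-1}$, and we agree that $P_{-1}=0$, $S_{-1}=0$. We refer to \cite{reilly,ros,barbosacolares} for the following standard facts. The eigenvalue of $P_j$ in the $i$-th principal direction is the $j$-th symmetric function $S_j(A_i)$ of the principal curvatures other than $k_i$, and
\begin{equation}\label{traces}
\tr(P_j)=(m-j)S_j,\qquad \tr(AP_j)=(j+1)S_{j+1},\qquad P_m=0.
\end{equation}
The operator $L_j\phi=\tr(P_j\,\mathrm{Hess}\,\phi)$ coincides with $\mathrm{div}(P_j\nabla\phi)$, and ellipticity of the equation $H_{j+1}=0$ means that $P_j$ is definite. If $H_{j+1}\equiv0$, the second variation of $\int_MS_j$ along $\phi\nu$ is $-(j+1)\int_M\phi\,T_j\phi$, where
$$
T_j=L_j-(j+2)S_{j+2},
$$
and $T_j\langle\nu,e\rangle=0$ for each $e\in\erre^{m+1}$.

\begin{lemma}\label{stable}
If $H_{j+1}\equiv0$, $P_j$ is definite and $\nu(M)$ lies in an open hemisphere, then $f$ is stable.
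\end{lemma}

\begin{proof}
Choose $e$ in such a way that $u=\langle\nu,e\rangle>0$. Since $T_ju=0$, integration by parts gives
$$
-\int_M\phi\,T_j\phi=\int_Mu^2\big\langle P_j\nabla(\phi/u),\nabla(\phi/u)\big\rangle\qquad\forall\,\phi\in C^\infty_c(M).
$$
If $\phi\not\equiv0$, then $\phi/u$ is not constant. Thus the right hand side has the sign of $P_j$, which by \eqref{traces} is that of $S_j$.
\end{proof}

Under \eqref{equa} we have $AP_{m-1}=S_mI$ and $P_{m-1}=-AP_{m-2}$, whence
\begin{equation}\label{newton}
P_{m-2}=-S_mA^{-2}.
\end{equation}
Therefore $P_{m-2}$ is definite, and both $P_{m-2}$ and $S_{m-2}$ have the sign of $(-1)^{\iota+1}$. On the products in Remark \ref{remprod}, $P_j$ acts on the flat factor as multiplication by $S_j$. It is thus still definite, and Lemma \ref{stable} applies.

All of our examples come from the next representation formula. We write $y=(y_0,y')\in\erre\times\erre^p$, $y'=(y_1,\ldots,y_p)$, and we set
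$$
\esse^p_+=\{y\in\esse^p: y_0>0\},\qquad \varrho(y)=\sqrt{y_0^2+y_1^2}.
$$

\begin{proposition}\label{repr}
Let $p\ge2$, $l\ge0$, $m=2p+l$, and let $c_1,\ldots,c_l\in\{-1,1\}$, exactly $l_+$ of them being equal to $1$. On a domain $\Omega\subset\esse^p_+$, consider a local diffeomorphism $\Psi:\Omega\ra\erre^p$ and a function $\gamma:\Omega\ra\erre$ such that
$$
\Delta\Psi=0,\qquad \Delta\gamma+p\gamma=0,
$$
$\Delta$ being the Laplacian of $\esse^p$. Set $M=\Omega\times\erre^p\times\erre^l$ and
\begin{equation}\label{formula}
f(y,t,z)=\left(\frac{\gamma(y)-\langle t,y'\rangle-\varrho(y)\sum_ic_i\cosh z_i}{y_0},\ t,\ \Psi(y),\ z\right).
\end{equation}
Then, $f:M\ra\erre^{m+1}$ is a stable, real analytic immersion satisfying \eqref{equa}. For a suitable orientation it has type $p+l_+$. Its Gauss map is injective, takes values in an open hemisphere, and
\begin{equation}\label{total}
\int_M|H_m|=\frac{\vol(\Omega)}{\vol(\esse^p)}\vol(\esse^m).
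\end{equation}
\end{proposition}

\begin{proof}
The last $m$ components of $f$ form a local diffeomorphism, so $f$ is an immersion. It is real analytic because so are $\Psi$ and $\gamma$. Extend $\Psi$ and $\gamma$ to the open cone $\mathcal C\subset\erre^{p+1}$ over $\Omega$ as homogeneous functions of degree $0$ and $1$, respectively. The extensions are harmonic for the Euclidean metric. Next, consider the support function of the catenoid,
$$
\kappa(\varrho,\tau)=\tau\arcsinh(\tau/\varrho)-\sqrt{\tau^2+\varrho^2}.
$$
We have
$$
\kappa_\tau=\arcsinh(\tau/\varrho),\qquad \kappa_\varrho=-\frac{\sqrt{\tau^2+\varrho^2}}{\varrho},\qquad \kappa_{\tau\tau}=-\frac{(\varrho\kappa_\varrho)_\varrho}{\varrho}=\frac1{\sqrt{\tau^2+\varrho^2}},
$$
so that $\kappa$ is a harmonic function of $(y_0,y_1,\tau)$. Hence
$$
h(y,s,\tau)=\gamma(y)+\langle s,\Psi(y)\rangle+\sum_{i=1}^lc_i\,\kappa(\varrho(y),\tau_i)
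$$
is harmonic and homogeneous of degree $1$ on the cone $\mathcal C\times\erre^p\times\erre^l\subset\erre^{m+1}$. Let $N$ be the intersection of this cone with $\esse^m$, and note that $N$ lies in the hemisphere $y_0>0$. The Euclidean gradient $Dh$ is constant along rays, and we can parametrize $N$ by the points $(y,s,\tau)$ with $y\in\Omega$. Writing $Dh=(X,x,z)\in\erre^{p+1}\times\erre^p\times\erre^l$, we get
$$
x=\Psi(y),\qquad z_i=c_i\arcsinh(\tau_i/\varrho),
$$
$$
X=D\gamma+\sum_{a=1}^ps_aD\Psi_a-\Big(\sum_ic_i\cosh z_i\Big)D\varrho.
$$
The vectors $D\Psi_a(y)$ form a basis of $y^\perp$. Thus, by Euler's identity, for fixed $y$ and $\tau$ the map $s\mapsto X$ is an affine bijection onto the hyperplane
$$
\langle X,y\rangle=\gamma(y)-\varrho(y)\sum_ic_i\cosh z_i,
$$
on which $t=(X_1,\ldots,X_p)$ are coordinates since $y_0>0$. It follows that $(y,s,\tau)\mapsto(y,t,z)$ is a diffeomorphism from $N$ onto $M$, and that it transforms $Dh|_N$ into $f$.

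We identify $M$ with $N$. At $\nu\in N$, the symmetric endomorphism $D^2h$ annihilates $\nu$, so it restricts to an endomorphism $B$ of $\nu^\perp=T_\nu N$, and $\di f=B$. As $f$ is an immersion, $B$ is invertible. Therefore the Gauss map is the inclusion $N\subset\esse^m$, $A=-B^{-1}$, $S_m\neq0$ and
$$
S_{m-1}=S_m\tr(A^{-1})=-S_m\tr(D^2h)=0.
$$
Stability follows from \eqref{newton} and Lemma \ref{stable}. Moreover $\int_M|H_m|=\vol(N)$, which gives \eqref{total} since the measure of $\esse^m$ is invariant under $O(p+1)$.

To compute the type, regard $B$ as the non-degenerate form induced by $D^2h$ on $\erre^{m+1}/\erre\nu$. The subspace $\{0\}\times\erre^p\times\erre^l$ injects into this quotient, and on it $D^2h=\sum_ic_i\kappa_{\tau\tau}(\varrho,\tau_i)\,\di\tau_i^2$. Hence $B$ is non-negative on a subspace of dimension $p+l_+$ and non-positive on one of dimension $p+l-l_+$. These dimensions add up to $m$, so $B$ has exactly $p+l_+$ positive eigenvalues, and $A$ has as many negative ones.
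\end{proof}

Finally, we shall need N. Arakelian's approximation theorem \cite{arakelian}; see also \cite[Chapter IV]{gaier}.

\begin{theorem}\label{arak}
Let $\disc\subset\ci$ be a domain with one-point compactification $\disc^*$, and let $E$ be a relatively closed subset of $\disc$ such that $\disc^*\backslash E$ is connected and locally connected. Then, each function which is continuous on $E$ and holomorphic in its interior is a uniform limit on $E$ of functions holomorphic on $\disc$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

We apply Proposition \ref{repr} with $p=2$, $l=m-4$ and $l_+=\iota-2$. By means of the stereographic coordinate $x=(y_1+iy_2)/(1+y_0)$, we identify the disc $\disc=\{|x|<\delta\}$ with a cap $\Omega\subset\esse^2_+$. We fix $\delta\le1/2$ so small that \eqref{total} is less than $\varepsilon$. Since $\Delta=(1+|x|^2)^2\partial_x\partial_{\bar x}$, every holomorphic function without critical points on $\disc$ is an admissible $\Psi$. Furthermore, if $G$ is holomorphic on $\disc$, then
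$$
\partial_x\partial_{\bar x}\Big(G'-\frac{2\bar xG}{1+|x|^2}\Big)=\partial_x\frac{-2G}{(1+|x|^2)^2}=\frac{-2}{(1+|x|^2)^2}\Big(G'-\frac{2\bar xG}{1+|x|^2}\Big).
$$
Thus, as in the classical Weierstrass formulas,
\begin{equation}\label{gamma}
\gamma=\re\Big(G'-\frac{2\bar xG}{1+|x|^2}\Big)
\end{equation}
solves $\Delta\gamma+2\gamma=0$. It only remains to choose $G$ and $\Psi$ in such a way that $f$ is complete and satisfies $(i)$ or $(ii)$.

We cover the annulus $\delta/2\le|x|<\delta$ with the two spiral strips
$$
E_n=\Big\{re^{i\theta}\ :\ \frac\delta2\le r<\delta,\quad n\pi\le\theta-\frac1{\delta-r}\le(n+1)\pi\Big\},\qquad n=0,1.
$$
On $E_n$ we use the determination of $\theta$ given by these inequalities, and the corresponding branch $\log x=\log r+i\theta$. Note that $\theta>0$, and that $\theta\ra+\infty$ as $|x|\ra\delta$. The homeomorphism $re^{i\theta}\mapsto re^{i(\theta-1/(\delta-r))}$ of $\disc$ maps $E_n$ onto one half of the annulus, so $E_n$ satisfies the assumptions of Theorem \ref{arak}.

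We claim that, for each $\varphi$ holomorphic in a neighbourhood of $E_n$, there exists $g$ holomorphic on $\disc$ with
\begin{equation}\label{tang}
|g-\varphi|\le e^{-\theta}\qquad\text{on }E_n.
\end{equation}
Indeed, Theorem \ref{arak} gives $\Lambda$, holomorphic on $\disc$, such that $|\Lambda-(1-i\log x)|\le1$ on $E_n$. In particular, $\re\Lambda\ge\theta$ there. A second application gives $g_1$ with $|g_1-\varphi e^\Lambda|\le1$ on $E_n$, and we take $g=g_1e^{-\Lambda}$.

Each point of $E_n$ can be reached from a fixed point of $E_n\cap\{r=\delta/2\}$ by a path in $E_n$ made of an arc of the circle $r=\delta/2$ and an arc of a spiral $\theta=\mathrm{const}+1/(\delta-r)$. On the latter, $r$ and $\theta$ increase and $|\di x|\le\di r+\di\theta$. Hence, along these paths
\begin{equation}\label{paths}
\int e^{-\theta}|\di x|\le C,
\end{equation}
with $C$ independent of the endpoint.

Apply \eqref{tang} on $E_0$ to $\varphi=(-ix\log x)'$, and let $G$ be a primitive of $g$ on $\disc$. By \eqref{paths}, on $E_0$ we have $G'=-i\log x+O(1)$ and $G=-ix\log x+O(1)$. Inserting into \eqref{gamma},
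\begin{equation}\label{gammainf}
\gamma=\frac{1-r^2}{1+r^2}\,\theta+O(1)\ra+\infty\qquad\text{as }|x|\ra\delta,\ x\in E_0.
\end{equation}
Observe also that, by \eqref{formula},
\begin{equation}\label{bounded}
t,\ z,\ \Psi\ \text{ and }\ \gamma\ \text{ are bounded on each set where $f$ is bounded.}
\end{equation}

To obtain $(i)$, choose $\Psi(x)=x$, so that $f$ is a graph over $\erre^2\times\disc\times\erre^{m-4}$. Suppose by contradiction that there is a divergent curve in $M$ of finite length. Along it $f$ converges, hence so do $t$, $x$ and $z$. Since the curve diverges in $M$, the limit of $x$ lies on $\partial\disc$. A continuous determination of $\arg x$ along the final part of the curve is then bounded, so that $\arg x-1/(\delta-|x|)\ra-\infty$. Therefore $x$ belongs to $E_0$ at points arbitrarily close to the end of the curve. By \eqref{gammainf}, $\gamma$ is unbounded along the curve, which contradicts \eqref{bounded}. Thus $M$ is complete.

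To obtain $(ii)$, apply \eqref{tang} on $E_1$ to $\varphi=-\log x$, and let $\Psi$ be a primitive of $e^g$ on $\disc$. Then $\Psi$ has no critical points, and $|\Psi'-1/x|\le Ce^{-\theta}$ on $E_1$. By \eqref{paths}, $\Psi=\log x+O(1)$ on $E_1$. Together with \eqref{gammainf}, this gives
$$
|\Psi(x)|+|\gamma(x)|\ra+\infty\qquad\text{as }|x|\ra\delta.
$$
From \eqref{bounded} we conclude that $f$ is proper, and in particular complete. \qed

\section{Proof of Theorem \ref{main2}}

On $\esse^3\subset\erre\times\ci\times\erre$, with the poles $(0,0,\pm1)$ removed, we use the coordinates
$$
y=\Big(\frac{\cos\vartheta}{\cosh\xi},\ \frac{e^{i\alpha}\sin\vartheta}{\cosh\xi},\ \tanh\xi\Big),\qquad \xi\in\erre,\quad\vartheta\in[0,\pi],\quad\alpha\in\erre/2\pi\mathbb Z.
$$
The metric is $\cosh^{-2}\xi\,(\di\xi^2+\di\vartheta^2+\sin^2\vartheta\,\di\alpha^2)$, and $\Delta=\cosh^2\xi\cdot\mathcal L$ with
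$$
\mathcal L=\partial_\xi^2-\tanh\xi\,\partial_\xi+\partial_\vartheta^2+\cot\vartheta\,\partial_\vartheta+\frac1{\sin^2\vartheta}\partial_\alpha^2.
$$
For $0<\delta<\pi/2$, let $\Omega=\{\vartheta<\delta\}\subset\esse^3_+$. The core of the proof is the following result.

\begin{proposition}\label{diffeo}
There exists a diffeomorphism $\Psi$ from $\Omega$ onto $\erre^3$ such that $\Delta\Psi=0$.
\end{proposition}

Granting this, we apply Proposition \ref{repr} with $p=3$, $\gamma=0$, $l=m-6$, $l_+=\iota-3$, and with $\delta$ so small that \eqref{total} is less than $\varepsilon$. The last $m$ components of \eqref{formula} form a real analytic diffeomorphism onto $\erre^m$. Thus $f$ is an entire graph, and Theorem \ref{main2} follows.

One component of $\Psi$ will be the harmonic function $\sinh\xi$. To construct the other two, set $Z=\{\vartheta\le\delta\}$, and call \emph{slices} the closed discs $Z\cap\{\xi=\mathrm{const}\}$. A complex valued function is said to be \emph{equivariant} if it is the product of $e^{i\alpha}$ and a function of $(\xi,\vartheta)$. Let $\mathcal F$ be the class of equivariant harmonic functions $F:Z\ra\ci$, smooth up to the boundary $\vartheta=\delta$, for which there exists $\mu>0$ such that
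\begin{equation}\label{nondeg}
|\di F(V)|\ge\mu|V|\qquad\text{for every vector $V$ tangent to a slice.}
\end{equation}
Here and below, norms are those of $\esse^3$. The function $F_0=\tan(\vartheta/2)e^{i\alpha}$ belongs to $\mathcal F$, with $\mu=1/2$.

An equivariant function $F$ vanishes for $\vartheta=0$, and its Jacobian with respect to $(\vartheta,\alpha)$ equals $\frac12\partial_\vartheta|F|^2$. Therefore, if $F$ is a local diffeomorphism on a slice, then
\begin{equation}\label{monot}
\partial_\vartheta|F|^2>0\qquad\text{for }\vartheta>0,
\end{equation}
and $F$ maps the slice diffeomorphically onto a disc centered at the origin. The next lemma enlarges these discs by a definite factor.

\begin{lemma}\label{step}
Let $F\in\mathcal F$, let $K\subset\Omega$ be compact and let $\xi_0,\eta>0$. Then, there exists $\widetilde F\in\mathcal F$ such that
$$
\|\widetilde F-F\|_{C^1(K)}<\eta,\qquad |\widetilde F|\ge\tfrac65|F|\quad\text{on }\{|\xi|\le\xi_0,\ \vartheta=\delta\}.
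$$
\end{lemma}

\begin{proof}
We use the harmonic polynomial $\Pi(w)=1+i\re w-\frac14\re(w^2)$, $w\in\ci$, which satisfies
\begin{equation}\label{pi}
|\Pi(w)|^2=1+\tfrac12|w|^2+\tfrac1{16}\big(\re(w^2)\big)^2.
\end{equation}
Set $\Sigma=\{|\xi|\le\xi_0+1,\ \delta/2\le\vartheta\le\delta\}$. Choose a smooth function $\zeta(\xi,\vartheta)\in[0,1]$ on $Z$, supported in $\Sigma$, non-decreasing in $\vartheta$ and equal to $1$ on $\{|\xi|\le\xi_0,\ \vartheta=\delta\}$. For $\lambda\ge1$, put
$$
\sigma=\vartheta-\delta\le0,\qquad w=\zeta^2e^{\lambda(\sigma+i\xi)}.
$$
In what follows, $c$ and $C$ are positive constants independent of $\lambda$. The argument of $w$ does not depend on $\vartheta$, and $\partial_\vartheta|w|\ge\lambda|w|$. Hence \eqref{pi} gives $\partial_\vartheta|\Pi(w)|^2\ge\lambda|w|^2$. By \eqref{monot}, $|F|$ and $\partial_\vartheta|F|^2$ have positive lower bounds on the compact set $\Sigma$. Thus, on $\Sigma$,
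\begin{equation}\label{good}
\partial_\vartheta|F\Pi(w)|^2\ge c\,(1+\lambda|w|^2),\qquad \big|\partial_\vartheta\big(F\Pi(w)\big)\big|\le C(1+\lambda|w|).
\end{equation}

We now make $F\Pi(w)$ harmonic by means of two corrections. For $n\in\{\pm1,\pm2\}$, let $\varphi_n=|n|\sigma+in\xi$. Then
$$
F\Pi(w)=F+\sum_na_ne^{\lambda\varphi_n},\qquad a_{\pm1}=\tfrac i2\zeta^2F,\qquad a_{\pm2}=-\tfrac18\zeta^4F.
$$
Since $(\partial_\xi\varphi_n)^2+(\partial_\vartheta\varphi_n)^2=0$, for each smooth function $a$ we have
$$
\mathcal L\big(ae^{\lambda\varphi_n}\big)=\big(\lambda\,\mathcal D_na+\mathcal La\big)e^{\lambda\varphi_n},
$$
where $\mathcal D_n=|n|(2\partial_\vartheta+\cot\vartheta)+in(2\partial_\xi-\tanh\xi)$. Define
$$
b_n=-\frac{\mathcal D_na_n}{2|n|},\qquad W_1=\sigma\sum_nb_ne^{\lambda\varphi_n}.
$$
The $b_n$ are equivariant, independent of $\lambda$, supported in $\Sigma$, and $|b_n|\le C\zeta$. Using $(1+\lambda|\sigma|)e^{\lambda\sigma}\le Ce^{\lambda\sigma/2}$ and $\zeta e^{\lambda\sigma/2}=|w|^{1/2}$, we get
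\begin{equation}\label{wone}
|W_1|\le C\lambda^{-1},\qquad|\partial_\vartheta W_1|\le C\big(|w|^{1/2}+\lambda^{-1}\big).
\end{equation}
Our choice of $b_n$ gives $\mathcal D_n(a_n+\sigma b_n)=\sigma\mathcal D_nb_n$. Therefore the equivariant function
$$
\Theta=\Delta\big(F\Pi(w)+W_1\big)=\cosh^2\xi\sum_n\big(\lambda\sigma\,\mathcal D_nb_n+\mathcal L(a_n+\sigma b_n)\big)e^{\lambda\varphi_n}
$$
is supported in $\Sigma$ and satisfies $|\Theta|\le Ce^{\lambda\sigma/2}$. In particular, $\|\Theta\|_{L^q(Z)}\le C\lambda^{-1/q}$ for $q=5/3$ and $q=4$. We extend $\Theta$ smoothly and equivariantly across $\vartheta=\delta$, cutting the extension off so close to $\Sigma$ that these two bounds hold on the whole $\esse^3$.

By equivariance, $\Theta$ has zero mean. Let $W_2\in C^\infty(\esse^3)$ be the solution of $\Delta W_2=-\Theta$ with zero mean, which is equivariant by uniqueness. The $L^q$ elliptic estimates on $\esse^3$ and the embeddings $W^{2,5/3}\subset C^0$, $W^{2,4}\subset C^1$ yield
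\begin{equation}\label{wtwo}
|W_2|\le C\lambda^{-3/5},\qquad|\di W_2|\le C\lambda^{-1/4}\qquad\text{on }\esse^3.
\end{equation}
Setting $W=W_1+W_2$, the function
$$
\widetilde F=F\Pi(w)+W
$$
is smooth, equivariant and harmonic on $Z$.

We check that \eqref{nondeg} holds for $\widetilde F$ when $\lambda$ is large. Outside $\Sigma$ we have $\widetilde F=F+W_2$, so by \eqref{wtwo} it holds there with $\mu/2$ in place of $\mu$. On $\Sigma$, from \eqref{good}, \eqref{wone} and \eqref{wtwo} we deduce
\begin{align*}
\partial_\vartheta|\widetilde F|^2&\ge\partial_\vartheta|F\Pi(w)|^2-2|W|\,\big|\partial_\vartheta\big(F\Pi(w)\big)\big|-2|\widetilde F|\,|\partial_\vartheta W|\\
&\ge c\,(1+\lambda|w|^2)-C\big(\lambda^{2/5}|w|+|w|^{1/2}+\lambda^{-1/4}\big).
\end{align*}
In terms of $s=\lambda^{1/2}|w|$, the last line is
$$
c\,(1+s^2)-C\big(\lambda^{-1/10}s+\lambda^{-1/4}s^{1/2}+\lambda^{-1/4}\big)\ge\big(c-3C\lambda^{-1/10}\big)(1+s^2),
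$$
which is positive for large $\lambda$. Thus $\di\widetilde F$ is injective on the tangent spaces of the slices at every point of the compact set $\Sigma$, and $\widetilde F\in\mathcal F$.

As $\lambda\ra+\infty$, the functions $w$, $W_1$ and $W_2$ tend to zero in $C^1(K)$, so $\widetilde F\ra F$ in $C^1(K)$. Finally, on $\{|\xi|\le\xi_0,\ \vartheta=\delta\}$ we have $|w|=1$, and \eqref{pi} gives $|\widetilde F|\ge\sqrt{3/2}\,|F|-C\lambda^{-3/5}$. Since $\sqrt{3/2}>6/5$ and $|F|\ge c$ there, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diffeo}]
Starting from $F_0$, we construct $F_j\in\mathcal F$ and numbers $\delta_j\uparrow\delta$, $0<\delta_j<\delta$, with the following properties. If $\mu_j\in(0,1]$ is a constant for $F_j$ in \eqref{nondeg} and $K_j=\{|\xi|\le j,\ \vartheta\le\delta_j\}$, then for each $j\ge1$
\begin{gather*}
|F_j|>j+1\quad\text{on }\{|\xi|\le j,\ \vartheta=\delta_j\},\\
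\|F_{j+1}-F_j\|_{C^1(K_j)}\le2^{-j-1}\min\{\mu_1,\ldots,\mu_j\}.
\end{gather*}
Indeed, given $F_j$, finitely many applications of Lemma \ref{step} produce $F_{j+1}$, as close to $F_j$ as we wish on a given compact subset of $\Omega$, with $|F_{j+1}|>j+2$ on $\{|\xi|\le j+1,\ \vartheta=\delta\}$. We then take $\delta_{j+1}$ sufficiently close to $\delta$.

The sequence $F_j$ converges in $C^1_{\mathrm{loc}}(\Omega)$ to an equivariant harmonic function $F$, and $\|F-F_j\|_{C^1(K_j)}\le\mu_j/2$. Hence $F$ is a local diffeomorphism on the interior of each slice, and $|F|>j$ on $\{|\xi|\le j,\ \vartheta=\delta_j\}$. By \eqref{monot}, $|F|$ increases from $0$ to $+\infty$ as $\vartheta$ runs through $[0,\delta)$. It follows that $F$ maps the interior of each slice diffeomorphically onto $\ci$, and
$$
\Psi=(F,\sinh\xi):\Omega\ra\ci\times\erre
$$
is the required diffeomorphism.
\end{proof}

\section{Proof of Theorem \ref{main3}}

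Suppose that $M$ is such a graph, oriented so as to have type $1$. We shall show that the integral of $S_{m-2}$ over extrinsic balls grows at most quadratically, and that this contradicts stability.

First, we observe that
\begin{equation}\label{positive}
0\le P_j\le mS_jI\qquad\text{for }0\le j\le m-2.
\end{equation}
By \eqref{traces}, it is enough to check that $S_j(A_i)\ge0$. This is clear if $k_i<0$. If $k_i>0$, the polynomial $\prod_{a\ne i}(t+k_a)=\sum_jS_j(A_i)t^{m-1-j}$ has only real, non-zero roots, and exactly one of them is positive. Descartes' rule is exact for such polynomials, so the coefficients change sign exactly once. Since $S_{m-1}(A_i)<0$, while $S_{m-2}(A_i)>0$ by \eqref{newton}, all the preceding coefficients are non-negative.

Let $e$ be the vertical unit vector for which $u=\langle\nu,e\rangle>0$. In this section, $z=\langle f,e\rangle$ denotes the height function and $x\in e^\perp$ the horizontal variable. We have $\nabla u=-A\nabla z$ and $\mathrm{Hess}\,z=uA$, whence
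\begin{equation}\label{ident}
P_j\nabla z=S_j\nabla z+P_{j-1}\nabla u,\qquad L_jz=(j+1)S_{j+1}u.
\end{equation}
Set
$$
I_j(R)=\int_{M\cap\{|x|<R\}}S_ju.
$$
Then $I_{-1}=0$, and $I_0(R)$ is the volume of the ball of radius $R$ in $\erre^m$.

Let $\psi(x)\in[0,1]$ be a cut-off function, equal to $1$ for $|x|\le R$ and supported in $|x|<2R$, with $R|D\psi|+R^2|D^2\psi|\le C$. Since the graph is entire, $\psi$ has compact support on $M$. Using $D\psi\perp e$, \eqref{traces} and \eqref{positive}, for $0\le j\le m-2$ we get
$$
\langle\nabla z,\nabla\psi\rangle=-u\langle D\psi,\nu\rangle,\qquad|L_{j-1}\psi|\le C\Big(\frac{S_j}R+\frac{S_{j-1}}{R^2}\Big).
$$
Let $\beta=\beta(z)$ satisfy $|\beta|\le2$ and $0\le\beta'\le1/R$. By \eqref{ident} and two integrations by parts,
\begin{equation}\label{recur}
\begin{aligned}
\int_M\psi\Big[(j+1)\beta S_{j+1}u&+\beta'\langle P_j\nabla z,\nabla z\rangle\Big]=-\int_M\beta\langle P_j\nabla z,\nabla\psi\rangle\\
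&=\int_Mu\Big[\beta S_j\langle D\psi,\nu\rangle+\beta L_{j-1}\psi+\beta'\langle P_{j-1}\nabla z,\nabla\psi\rangle\Big]\\
&\le C\Big(\frac{I_j(2R)}R+\frac{I_{j-1}(2R)}{R^2}\Big).
\end{aligned}
\end{equation}
Choosing $\beta=1$ we obtain, by induction,
\begin{equation}\label{growth}
I_j(R)\le CR^{m-j}\qquad\text{for }0\le j\le m-2.
\end{equation}
Next, choose $j=m-2$ and $\beta=\arctan(z/R)$ in \eqref{recur}. Since $S_{m-1}=0$, writing $M_R=\{|f|<R\}$ we deduce
\begin{equation}\label{energy}
\int_{M_R}\langle P_{m-2}\nabla z,\nabla z\rangle\le CR^2.
\end{equation}
From $|\nabla z|^2=1-u^2$ and \eqref{ident},
$$
S_{m-2}=S_{m-2}u^2+\langle P_{m-2}\nabla z,\nabla z\rangle-\langle P_{m-3}\nabla u,\nabla z\rangle.
$$
We multiply by a cut-off function $\chi\in[0,1]$, equal to $1$ on $M_R$ and supported in $M_{2R}$, with $|\nabla\chi|\le C/R$, and we integrate the last term by parts. By \eqref{positive}, \eqref{growth} and \eqref{energy},
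\begin{align*}
\int_{M_R}S_{m-2}\le{}&\int_M\chi\langle P_{m-2}\nabla z,\nabla z\rangle\\
&+\int_Mu\Big[(m-1)\chi S_{m-2}u+\langle P_{m-3}\nabla z,\nabla\chi\rangle\Big]\le CR^2.
\end{align*}

Finally, for $R\ge2$ let $\phi$ be equal to $1$ on $M_R$, to $2-\log|f|/\log R$ on $M_{R^2}\backslash M_R$, and to $0$ elsewhere. By Lemma \ref{stable}, $M$ is stable, and the stability inequality extends to Lipschitz functions with compact support. Recalling that $S_m<0$ and splitting $M_{R^2}\backslash M_R$ into dyadic annuli, we get
$$
m\int_{M_R}|S_m|\le\int_M\langle P_{m-2}\nabla\phi,\nabla\phi\rangle\le\frac m{\log^2R}\int_{M_{R^2}\backslash M_R}\frac{S_{m-2}}{|f|^2}\le\frac C{\log R}.
$$
Letting $R\ra+\infty$ gives $S_m\equiv0$, contradicting \eqref{equa}. \qed

\end{document}
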